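\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}[remark]{Definition}
\newtheorem{example}[remark]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\col}{{\rm col}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\patt}{{\rm patt}}

\begin{document}

\begin{frontmatter}

\title{Pattern recovery by SLOPE: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
SLOPE is a penalized least squares estimator that sets some regression coefficients to zero and gives others a common absolute value. The resulting signs, clusters and order of the clusters form the SLOPE pattern. Bogdan, Dupuis, Graczyk, Ko{\l}odziejek, Skalski, Tardivel and Wilczy\'nski characterized the recovery of this pattern by a positivity condition and a subdifferential condition. Their proof rests on a formula for the subdifferential of the sorted $\ell_1$ norm, derived from the explicit form of the dual norm.

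We give a short proof of the full characterization that needs no description of the subdifferential and no dual norm. The only properties of the penalty that we use are that it is a norm and that it is linear on the vectors with a given pattern. The design matrix is arbitrary and the minimizer need not be unique.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A regression with many predictors becomes easier to estimate and to interpret when some predictors can be discarded and others merged. We study this kind of reduction in the linear model
\[
Y=X\beta+\varepsilon,
\]
with response $Y\in\R^n$, design matrix $X\in\R^{n\times p}$, unknown coefficients $\beta\in\R^p$ and noise $\varepsilon\in\R^n$.

The Sorted L-One Penalized Estimator (SLOPE) \cite{slope,zeng} performs both operations at once. It is defined by minimizing
\begin{equation}\label{eq:F}
F(b)=\frac12\|Y-Xb\|_2^2+J_\Lambda(b),\qquad
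J_\Lambda(b)=\sum_{i=1}^p\lambda_i|b|_{(i)},
\end{equation}
where $|b|_{(1)}\ge\dots\ge|b|_{(p)}$ are the ordered absolute values of the components of $b$. Throughout, $\Lambda=(\lambda_1,\dots,\lambda_p)'$ satisfies $\lambda_1\ge\dots\ge\lambda_p\ge0$ and $\lambda_1>0$. Constant weights give LASSO \cite{lasso}, and weights in arithmetic progression give OSCAR \cite{oscar}. The structure that SLOPE selects is recorded by the SLOPE pattern of Schneider and Tardivel \cite{ST}.

The main result of Bogdan et al.\ \cite[Theorem 3.1]{BDG} states exactly when some minimizer of \eqref{eq:F} has the same pattern as $\beta$. It yields the SLOPE irrepresentability condition and the consistency theorems of \cite{BDG}, and its two conditions are used to compute the solution path in \cite{DT}.

The proof in \cite{BDG} first determines the subdifferential of $J_\Lambda$ at every point. This step, \cite[Proposition 2.1]{BDG}, combines the closed form of the dual norm \cite{NM} with inequalities between partial sums and a summation by parts. The result is then inserted into the first-order optimality condition. Later works describe the subdifferential through the symmetries of the pattern \cite{HWB} or, for general polyhedral penalties, through the faces of a polytope \cite{GSST,HWBK}. Vaiter et al.\ \cite{VGFP} split the optimality condition for a general convex penalty along a subspace defined by the affine hull of the subdifferential. To reach the theorem from these general results, one must still identify the relevant face or subspace for the sorted $\ell_1$ norm.

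This article shows that the subdifferential does not have to be determined. The vectors with a given pattern form a cone, open in its linear span, on which $J_\Lambda$ is linear. On this cone $F$ is a quadratic function, and the positivity condition says that it has a critical point $\hat\beta$ there. Put $\pi=X'(Y-X\hat\beta)$. The function $J_\Lambda(b)-\pi'b$ then vanishes on the whole cone. Consequently, the subdifferential condition and the optimality of $\hat\beta$ both say that this one function is nonnegative.

Several ingredients come from earlier work. Solving a restricted problem and then testing its residual is the method of Fuchs \cite{fuchs} and Wainwright \cite{wainwright} for LASSO; it is applied to polyhedral penalties in graphical models in \cite{GKNW}. Nomura \cite{nomura} reduces SLOPE to a quadratic problem in the cluster values and, for strongly convex losses, characterizes optimality by a system of partial-sum conditions. The linearity of $J_\Lambda$ on a pattern and the projection computation that identifies $\pi$ both appear in \cite{BDG}. Our contribution is the observation that these two facts, with the triangle inequality, already prove the theorem.

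\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes the notation and states the linearity property. Section \ref{sec:charact} contains the characterization of pattern recovery and two consequences. Section \ref{sec:discussion} compares the proof with the original one. All proofs are in \ref{app:proofs}; that of the main theorem is in \ref{app:main}.

\section{Preliminaries on patterns and the sorted \texorpdfstring{$\ell_1$}{l1} norm}\label{sec:prelim}

We keep the notation of \cite{BDG}. For $k\ge1$, let
\[
\R^{k+}=\{t\in\R^k\colon t_1>\dots>t_k>0\}.
\]
This is an open subset of $\R^k$.

\begin{definition}
Let $b\in\R^p$, and let $t_1>\dots>t_k$ be the distinct nonzero values among $|b_1|,\dots,|b_p|$. The SLOPE pattern of $b$ is the vector $M=\patt(b)$ with $M_i=0$ if $b_i=0$, and $M_i=\sign(b_i)(k+1-j)$ if $|b_i|=t_j$. Thus $k=\|M\|_\infty$.

For $M\ne0$, the $j$th cluster is $K_j=\{i\colon |M_i|=k+1-j\}$. The pattern matrix $U_M\in\R^{p\times k}$ has entries $(U_M)_{ij}=\sign(M_i)$ for $i\in K_j$, and $0$ otherwise.
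\end{definition}

In other words, a vector with pattern $M\neq0$ is specified by its $k$ cluster values:
\begin{equation}\label{eq:cone}
\{b\in\R^p\colon\patt(b)=M\}=\{U_Mt\colon t\in\R^{k+}\}.
\end{equation}
The vector $M=U_M(k,\dots,1)'$ itself belongs to this set.

\subsection{Clustered matrix and clustered parameter}

\begin{definition}
Let $M\ne0$ be a pattern, $p_0=0$ and $p_j=|K_1|+\dots+|K_j|$. The clustered matrix $\tilde X_M\in\R^{n\times k}$ and the clustered parameter $\tilde\Lambda_M\in\R^k$ are
\[
\tilde X_M=XU_M,\qquad
(\tilde\Lambda_M)_j=\lambda_{p_{j-1}+1}+\dots+\lambda_{p_j}.
\]
\end{definition}

\begin{example}
The vector $b=(-3,0,7,3,-7)'$ has pattern $M=(-1,0,2,1,-2)'$ and equals $U_M(7,3)'$. If $X_1,\dots,X_5$ are the columns of $X$, then
\[
\tilde X_M=(X_3-X_5\,|\,X_4-X_1),\qquad
\tilde\Lambda_M=(\lambda_1+\lambda_2,\ \lambda_3+\lambda_4)'.
\]
\end{example}

\subsection{Sorted \texorpdfstring{$\ell_1$}{l1} norm and subdifferential}

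The penalty $J_\Lambda$ is a norm \cite{slope}. (By the rearrangement inequality, $J_\Lambda(b)$ is the maximum of $\sum_i\lambda_i|b_{\sigma(i)}|$ over all permutations $\sigma$, which gives the triangle inequality.) We need only one further property.

\begin{lemma}\label{lem:linear}
If $M\ne0$ is a pattern and $k=\|M\|_\infty$, then $J_\Lambda(U_Mt)=\tilde\Lambda_M't$ for all $t\in\R^{k+}$.
\end{lemma}

The subdifferential enters only through its definition:
\begin{equation}\label{eq:subdiff}
v\in\partial J_\Lambda(a)\iff
J_\Lambda(b)-v'b\ge J_\Lambda(a)-v'a\quad\text{for all }b\in\R^p.
\end{equation}

\section{Characterization of pattern recovery by SLOPE}\label{sec:charact}

Let $S_{X,\Lambda}(Y)$ be the set of minimizers of \eqref{eq:F}. We write $A^+$ for the Moore--Penrose pseudo-inverse of $A$, so that $\tilde P_M=(\tilde X_M')^+\tilde X_M'$ is the orthogonal projection onto $\col(\tilde X_M)$. The following is \cite[Theorem 3.1]{BDG}. It is stated there for $\Lambda\in\R^{p+}$; we also allow equal and zero weights.

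\begin{theorem}\label{th:main}
Let $X\in\R^{n\times p}$, $0\ne\beta\in\R^p$, $\varepsilon\in\R^n$ and $Y=X\beta+\varepsilon$. Put $M=\patt(\beta)$, $k=\|M\|_\infty$ and
\[
\pi=X'(\tilde X_M')^+\tilde\Lambda_M+X'(I_n-\tilde P_M)Y.
\]
Then $S_{X,\Lambda}(Y)$ contains a vector with pattern $M$ if and only if both of the following hold:
\begin{enumerate}[(i)]
\item (positivity condition) $\tilde X_M'Y-\tilde\Lambda_M=\tilde X_M'\tilde X_Ms$ for some $s\in\R^{k+}$;
\item (subdifferential condition) $\pi\in\partial J_\Lambda(M)$.
\end{enumerate}
In that case, for every $s$ as in (i), the vector $\hat\beta=U_Ms$ belongs to $S_{X,\Lambda}(Y)$ and $\pi=X'(Y-X\hat\beta)$.
\end{theorem}

\begin{remark}
The proof applies unchanged to any norm $J$, matrix $U\in\R^{p\times k}$ and open set $\Omega\subset\R^k$ such that $t\mapsto J(Ut)$ is the restriction of a linear form to $\Omega$, with any point of $U\Omega$ in the role of $M$. For instance, take $J=\lambda\|\cdot\|_1$ and $\Omega=(0,\infty)^k$, and let $U$ consist of the nonzero columns of ${\rm diag}(\sign(\beta))$. This gives the characterization of sign recovery by LASSO stated in \cite[Remark 3.2]{BDG}.
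\end{remark}

\subsection{Subdifferential formula and irrepresentability condition}

The two results of this subsection are also due to Bogdan et al.\ \cite[Proposition 2.1 and Corollary 3.3]{BDG}. Neither is used to prove Theorem \ref{th:main}. The first, on which the original proof depends, is a direct corollary of Lemma \ref{lem:linear}. Here $J_\Lambda^*$ is the dual norm, so $J_\Lambda^*(v)\le1$ means that $v'b\le J_\Lambda(b)$ for all $b$.

\begin{corollary}\label{cor:subdiff}
If $\patt(a)=M\ne0$, then
\[
\partial J_\Lambda(a)=\{v\in\R^p\colon J_\Lambda^*(v)\le1\text{ and }U_M'v=\tilde\Lambda_M\}.
\]
\end{corollary}

The second treats the noiseless case. Its condition (iii) is the SLOPE irrepresentability condition.

\begin{corollary}\label{cor:noiseless}
For $\patt(\beta)=M\ne0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S_{X,\alpha\Lambda}(X\beta)$ contains a vector with pattern $M$ for some $\alpha>0$;
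\item it contains such a vector for all sufficiently small $\alpha>0$;
\item $X'(\tilde X_M')^+\tilde\Lambda_M\in\partial J_\Lambda(M)$.
\end{enumerate}
\end{corollary}

\section{Discussion}\label{sec:discussion}

The original proof of Theorem \ref{th:main} needs the formula for $\partial J_\Lambda$ for two purposes: to extract the equation $U_M'\pi=\tilde\Lambda_M$ from optimality, and to replace $\partial J_\Lambda(\hat\beta)$ by $\partial J_\Lambda(M)$. We obtain the equation by differentiating a quadratic function. Once the equation is known, the replacement is automatic, because only the single vector $\pi$ has to be tested and $J_\Lambda(b)-\pi'b$ vanishes at both $\hat\beta$ and $M$.

This removes the closed form of the dual norm, the dual description of the subdifferential of a norm, Propositions 2.1 and 2.2 of \cite{BDG}, and the sum rule for subdifferentials. No result on polytopes or convex duality takes their place. The pseudo-inverse computation, which \cite{BDG} performs in each direction of the equivalence, is performed once. The closed form of $J_\Lambda^*$ remains the natural tool for checking the subdifferential condition numerically.

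\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:linear}}

\begin{proof}
For $t\in\R^{k+}$, the ordered absolute values of $U_Mt$ equal $t_j$ in positions $p_{j-1}+1,\dots,p_j$, and $0$ after position $p_k$. Hence the coefficient of $t_j$ in $J_\Lambda(U_Mt)$ is $(\tilde\Lambda_M)_j$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

\begin{proof}
We omit the subscript $M$.

\smallskip
\noindent{\it Step 1: positivity.}
By \eqref{eq:cone}, a minimizer of $F$ with pattern $M$ has the form $Us$ with $s\in\R^{k+}$. By Lemma \ref{lem:linear}, $s$ then minimizes
\[
F(Ut)=\tfrac12\|Y-\tilde Xt\|_2^2+\tilde\Lambda't
\]
over the open set $\R^{k+}$. So the gradient vanishes at $s$:
\begin{equation}\label{eq:normal}
\tilde X'(Y-\tilde Xs)=\tilde\Lambda.
\end{equation}
This is the equation in (i).

It therefore suffices to fix any $s\in\R^{k+}$ satisfying \eqref{eq:normal}, set $\hat\beta=Us$ and $r=Y-X\hat\beta$, and show that $\pi=X'r$ and that $\hat\beta$ minimizes $F$ exactly when (ii) holds.

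\smallskip
\noindent{\it Step 2: the residual.}
Equation \eqref{eq:normal} reads $\tilde X'r=\tilde\Lambda$, so $\tilde Pr=(\tilde X')^+\tilde\Lambda$. Since $Y-r\in\col(\tilde X)$, we also have $(I_n-\tilde P)r=(I_n-\tilde P)Y$. Adding these and multiplying by $X'$ gives $X'r=\pi$.

\smallskip
\noindent{\it Step 3: optimality.}
Let $G(b)=J_\Lambda(b)-\pi'b$. Since $U'\pi=\tilde X'r=\tilde\Lambda$, Lemma \ref{lem:linear} shows that $G(Ut)=0$ for all $t\in\R^{k+}$. In particular,
\[
G(M)=G(\hat\beta)=0.
\]
By \eqref{eq:subdiff}, condition (ii) thus says that $G\ge0$ on $\R^p$. Expanding the square in $F$ and using $X'r=\pi$ and $G(\hat\beta)=0$, we get
\[
F(\hat\beta+h)-F(\hat\beta)=\tfrac12\|Xh\|_2^2+G(\hat\beta+h),\qquad h\in\R^p.
\]
If $G\ge0$, then $\hat\beta$ minimizes $F$. Conversely, suppose that $\hat\beta$ minimizes $F$, and take $h=\tau b$ with $\tau>0$ and $b\in\R^p$. The triangle inequality gives $G(\hat\beta+\tau b)\le G(\hat\beta)+\tau G(b)=\tau G(b)$, and hence
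\[
0\le\tfrac12\tau^2\|Xb\|_2^2+\tau G(b).
\]
Dividing by $\tau$ and letting $\tau\to0$ yields $G(b)\ge0$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:subdiff} and \ref{cor:noiseless}}

\begin{proof}[Proof of Corollary \ref{cor:subdiff}]
Write $a=U_Ms$ with $s\in\R^{k+}$, and let $G_v(b)=J_\Lambda(b)-v'b$. By Lemma \ref{lem:linear}, $G_v(U_Mt)=(\tilde\Lambda_M-U_M'v)'t$ on $\R^{k+}$. If $v\in\partial J_\Lambda(a)$, this linear form attains its minimum over an open set at $s$, so $U_M'v=\tilde\Lambda_M$. Whenever $U_M'v=\tilde\Lambda_M$, we have $G_v(a)=0$. Then $v\in\partial J_\Lambda(a)$ is equivalent to $G_v\ge0$, that is, to $J_\Lambda^*(v)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noiseless}]
Write $\beta=U_M\kappa$ with $\kappa\in\R^{k+}$, and apply Theorem \ref{th:main} with $Y=\tilde X_M\kappa$ and weights $\alpha\Lambda$. Then $\pi=\alpha X'(\tilde X_M')^+\tilde\Lambda_M$ and $\partial J_{\alpha\Lambda}(M)=\alpha\,\partial J_\Lambda(M)$. So for every $\alpha>0$ the subdifferential condition is (iii), and (i) implies (iii).

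Under (iii), Corollary \ref{cor:subdiff} gives $\tilde\Lambda_M\in\col(\tilde X_M')=\col(\tilde X_M'\tilde X_M)$, say $\tilde\Lambda_M=\tilde X_M'\tilde X_Mw$. The vector $s=\kappa-\alpha w$ solves the equation of the positivity condition and lies in $\R^{k+}$ for small $\alpha$. This proves (ii), which clearly implies (i).
\end{proof}

\end{document}
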